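\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{frontmatter}

\title{Palatini $F(R,X)$: uniqueness and universal inflationary attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palatini $F(R+X)$ gravity, with $X$ the inflaton kinetic term, has no higher-order kinetic terms in the Einstein frame. For a quadratic $F$ it generates the fractional attractors, whose spectral index $n_s$ has so far been computed one potential at a time. We find all the Palatini $F(R,X)$ theories without higher-order kinetic terms, and prove that $F(R+X)$ is the only one that is regular for arbitrary inflaton gradients. We then derive the strong coupling limit for a general class of asymptotically quadratic $F$'s and for any smooth potential with a zero of finite order. If the leading correction to the quadratic term has exponent $s$, with $|s|<2$, then $n_s=1-4/[(2+s)N_e]$ for all such potentials when $s\le0$, and for all those with a simple zero when $s>0$. The universality of the background evolution holds beyond slow-roll. Finally, we prove that tailed attractors cannot generate the hierarchy between inflation and dark energy, while a logarithmic term in $F$ generates it from a parameter ratio of about $60$.
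\end{abstract}

\end{frontmatter}

%-------------------------------------------------------------------------------
\section{Introduction}

Measurements of the cosmic microwave background (CMB) describe a Universe that is flat and homogeneous on large scales, with small and nearly scale invariant perturbations. An early accelerated expansion driven by a scalar field, the inflaton, accounts for these features \cite{Starobinsky,Guth,Linde,Albrecht}. Since the inflaton potential is unknown, much attention has gone to attractors, i.e. models whose predictions do not depend on it (e.g. \cite{KLR,Galante,Terada} and refs. therein). In Palatini gravity, where the metric and the connection are varied independently (e.g. \cite{Review} and refs. therein), the attractor behaviour is usually only partial. An $R^2$ term \cite{Enckell} or a large non-minimal coupling \cite{DGR} suppresses the tensor-to-scalar ratio $r$, but the spectral index $n_s$ keeps memory of the potential. Moreover, Palatini $F(R)$ models generate higher-order kinetic terms, which can make the evolution singular before inflation ends \cite{DRT1,DRT2}.

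Dioguardi and Racioppi \cite{DR} (see also \cite{DRT2}) showed that such terms are absent if $R$ is replaced by $R_X=R+X$, where $X$ is the inflaton kinetic term. For a quadratic $F(R_X)$ they obtained the \emph{fractional attractors}, with a model independent limit for $r$ but not for $n_s$. They also found a \emph{tailed} version, which connects inflation to dark energy at the price of a tuning of one part in $10^{110}$. Later studies considered other potentials and some non-quadratic $F$'s, case by case \cite{Natural,Quint,ACT}.

In this paper we treat general $F$'s and general potentials. First we determine all the $F(R,X)$ theories without higher-order kinetic terms and show what singles out $F(R_X)$ among them. Then we classify the strong coupling limits of asymptotically quadratic $F(R_X)$'s, finding attractors for which both $r$ and $n_s$ are fixed by the gravity sector. Finally we derive a bound obeyed by all the tailed models, and construct \emph{logarithmic} fractional attractors, which evade it.

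%-------------------------------------------------------------------------------
\section{Palatini $F(R,X)$} \label{sec:FRX}

We work in Planck units, with signature $(-,+,+,+)$, and start from
\be
S=\int d^4x\sqrt{-g^J}\left(\frac12F(R,X)-V(\phi)\right). \label{eq:action}
\ee
Here $R=g_J^{\mu\nu}R_{\mu\nu}(\Gamma)$ is built from an independent torsionless connection, $X=-g_J^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$, and $F$ is a smooth function of two variables with no explicit dependence on $\phi$. The subscripts in $F_R$, $F_X$, $P_V$, etc. denote derivatives, and a prime denotes the derivative with respect to the argument. The Einstein frame metric is $g^E_{\mu\nu}=\Omega\,g^J_{\mu\nu}$, with $\Omega=F_R>0$, and the corresponding kinetic term is $X_E=X/\Omega$. The trace of the metric field equation is the algebraic constraint
\be
G\equiv\frac14\left(2F-RF_R-XF_X\right)=V(\phi)\,. \label{eq:trace}
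\ee
In order to eliminate $R$ and $X$, we assume that the map $(R,X)\mapsto(V,X_E)=(G,X/F_R)$ has a smooth inverse. We call its image the domain of the theory, and take the sections of the domain at fixed $V$ to be intervals. As shown in \ref{app:frame}, the field equations are then those of
\be
S=\int d^4x\sqrt{-g^E}\left(\frac{R_E}{2}+P\big(X_E,V(\phi)\big)\right), \label{eq:action:E}
\ee
where $P$ and $F$ are related by
\be
\begin{aligned}
\Omega^{-2}&=-P_V\,, & R&=\Omega\left(2X_EP_{X_E}-4P\right),\\
X&=\Omega X_E\,, & F&=2V+2\Omega^2\left(X_EP_{X_E}-P\right).
\end{aligned} \label{eq:map}
\ee
Conversely, any $P$ with $P_V<0$ defines through \eqref{eq:map} a theory \eqref{eq:action}, wherever $(V,X_E)\mapsto(R,X)$ is smoothly invertible.\footnote{The idea of inverting the map to the Einstein frame is taken from \cite{Afonso}, where it is applied to $f(R)$ gravity plus a scalar Lagrangian. The $R+\alpha R^2$ model with a canonical Einstein frame found there has $\phi$-dependent kinetic coefficients matched to the potential, so it is not of the form \eqref{eq:action}.}

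Higher-order kinetic terms are absent if and only if $P=\frac12K(V)X_E-U(V)$. Inserting this in \eqref{eq:map}, we find that \emph{the theories without higher-order kinetic terms are exactly those given parametrically by}
\be
\Omega^{-2}=U_V-\frac12K_VX_E\,,\qquad X=\Omega X_E\,,\qquad R+KX=4\Omega U\,,\qquad F=2V+2\Omega^2U\,. \label{eq:family}
\ee
This family contains two free functions. Indeed, at $X_E=0$ the Jacobian of $(V,X_E)\mapsto(R,X)$ equals $\Omega\,\partial_V(4\Omega U)$, and $(4\Omega U)^2=-16/(1/U)_V$. Hence any $K$, together with any $U>0$ such that $U_V>0$ and $(1/U)_{VV}\neq0$, defines a theory for small enough gradients. For instance, $U=V$ and $K=1-4cV$ give
\be
F=(R+X)\left(\sqrt{1+c^2X^2}-cX\right),
\ee
which is not a function of $R+X$ alone when $c\neq0$.

Now we require that the theory stays regular for arbitrary timelike and spacelike gradients, i.e. that its domain consists of all real $X_E$ for $V$ in some interval. The first of eqs.~\eqref{eq:family} is positive for all $X_E$ only if $K_V=0$. In that case $R+KX=4U/\sqrt{U_V}$ and $F=2V+2U/U_V$ depend only on $V$. The former is strictly monotonic in $V$ because the Jacobian does not vanish, so $F$ is a function of $R+KX$. Conversely, any $F(R+KX)$ with $F'>0$ and $G'\neq0$ has such a domain. A positive kinetic energy requires $K>0$, and a rescaling of $\phi$ sets $K=1$. Therefore \emph{$F(R_X)$ is the only theory of the form \eqref{eq:action} that has no higher-order kinetic terms and is regular for all inflaton gradients}. This is the converse of the result of \cite{DR}.

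From now on we take $F=F(\zeta)$ with $\zeta=R_X>0$. Eqs.~\eqref{eq:trace} and \eqref{eq:family} reduce to the known relations \cite{DRT1,DR}
\be
G(\zeta)=\frac{2F-\zeta F'}{4}=V(\phi)\,,\qquad U=\frac{\zeta}{4F'}\,. \label{eq:GU}
\ee
Our derivation needs $F'>0$ and $G'\ne0$, but not the usual condition $F''\neq0$. We will use this freedom in Section~\ref{sec:log}.

Even when $G(\zeta)=V$ cannot be solved explicitly, the inverse potential $W=1/U$ has a simple structure. Since $4G'=F'-\zeta F''$, we have $dW/d\zeta=-16G'/\zeta^2$, and therefore
\be
W=\frac{8F}{\zeta^2}-\frac{16}{\zeta^2}\,V\,,\qquad W_V=-\frac{16}{\zeta^2}\,,\qquad W_{VV}=\frac{32}{\zeta^3G'}\,. \label{eq:Legendre}
\ee
In other words, $W(V)$ is the Legendre transform of $8F/\zeta^2$ with respect to $16/\zeta^2$.\footnote{The inverse potential is also the natural variable of purely affine gravity \cite{Azri}, which is related to General Relativity by a Legendre transformation \cite{Ferraris}.} It is always decreasing, convex if $G'>0$ and concave if $G'<0$. Moreover, adding $\alpha\zeta^2$ to any $F$ just shifts $W$ by $8\alpha$. For $F=\zeta+\alpha\zeta^2$ this gives the fractional potential $U=V/(1+8\alpha V)$ of \cite{Enckell,DR}.

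%-------------------------------------------------------------------------------
\section{Asymptotically quadratic $F(R,X)$} \label{sec:attractors}

We consider theories with a single scale $1/\alpha$,
\be
F(\zeta)=\frac{\hat F(z)}{\alpha}\,,\qquad z=\alpha\zeta>0\,,
\ee
where $\hat F$ is a fixed function. Then $\hat G=\alpha G$ and $\hat U=\alpha U$ depend only on $z$. We assume that $\hat F'>0$, $\hat G'>0$, that $\hat G>0$ at large $z$, and that
\be
\lim_{z\to0}\hat U=0\,,\qquad \lim_{z\to\infty}\hat U=\frac18\,,\qquad \lim_{z\to\infty}\frac{z\hat G''}{\hat G'}=s-1\,,\qquad -2<s<2\,. \label{eq:class}
\ee
The second condition says that $F\simeq\alpha\zeta^2$ at large curvature. The third one holds, for example, if the leading non-constant correction is a power $\zeta^s$, or $\ln\zeta$ for $s=0$. The quadratic model $F=\zeta+\alpha\zeta^2$ has $s=1$.

The potential is any smooth function with a zero of finite order $k\geq1$, next to which it is positive. After a shift and possibly a reflection of $\phi$,
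\be
V(\phi)=\lambda\,v(\phi)\,,\qquad v(\phi)=\phi^k\left[1+O(\phi)\right],\qquad\lambda>0\,. \label{eq:V}
\ee
We study the inflaton rolling towards this zero from $\phi>0$. The constraint \eqref{eq:GU} becomes $\hat G(z)=\kappa\,v(\phi)$ with $\kappa=\alpha\lambda$. The strong coupling limit is $\kappa\to\infty$ at fixed $\hat F$ and $v$.

At first order in slow-roll, with $\epsilon=\frac12(U_\phi/U)^2$ and $\eta=U_{\phi\phi}/U$, the observables are
\be
r=16\epsilon\,,\qquad A_s=\frac{U}{24\pi^2\epsilon}\,,\qquad 1-n_s=6\epsilon-2\eta=\frac{d\ln A_s}{dN_e}\,, \label{eq:obs}
\ee
where $dN_e=d\phi/\sqrt{2\epsilon}$, with $N_e=0$ at $\epsilon=1$, and $A_s\simeq2.1\times10^{-9}$ at the pivot scale \cite{Planck}. Following \cite{DRT1}, we use $z$ as the computational variable. We define
\be
\ell=\frac{d\ln U}{d\ln z}=\frac{16\hat U\hat G'}{z}\,,\qquad
\Delta=\frac{d\phi}{d\ln z}=\frac{z\hat G'}{\kappa v'}\,,\qquad
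\nu=\frac{d\ln v'^2}{d\ln z}=2\,\frac{vv''}{v'^2}\,\frac{z\hat G'}{\hat G}\,, \label{eq:defs}
\ee
so that $\sqrt{2\epsilon}=\ell/\Delta$. The number of e-folds per unit of $\ln z$ is
\be
D=\frac{dN_e}{d\ln z}=\frac{\Delta^2}{\ell}=\frac{\ell}{2\epsilon}=\frac{z^3\hat G'}{16\hat U\kappa^2v'^2}=\left(\frac{v}{v'}\right)^2Q(z)\,,\qquad Q=\frac{z^3\hat G'}{16\hat U\hat G^2}\,. \label{eq:D}
\ee
Since $A_s\propto z^4/(\hat Uv'^2)$, at any coupling we have
\be
1-n_s=\frac{4-\nu-\ell}{D}\,,\qquad
B\equiv\frac{dD}{dN_e}=\frac{d\ln D}{d\ln z}=3+\frac{z\hat G''}{\hat G'}-\nu-\ell\,. \label{eq:master}
\ee
The potential enters the coefficients of these equations only through $\nu$.

We now take the limit. At large $z$, eq.~\eqref{eq:class} implies\footnote{For $s>0$, $\hat G$ diverges and the first limit follows from l'H\^opital's rule. For $s\le0$ and any fixed $0<t<1$, at large $z$ we have $\hat G(z)/[z\hat G'(z)]\ge\int_t^1dx\,\hat G'(xz)/\hat G'(z)\to\int_t^1x^{s-1}dx$, which is arbitrarily large for small $t$. The other two limits hold because $\hat U\to1/8$, while the logarithmic slopes of $\hat G'/z$ and $z^3\hat G'/\hat G^2$ tend to $s-2<0$ and $2-|s|>0$ respectively.}
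\be
\frac{z\hat G'}{\hat G}\to\max(s,0)\,,\qquad \ell\to0\,,\qquad Q\to\infty\,,
\ee
while at small $\phi$ eq.~\eqref{eq:V} implies $vv''/v'^2\to1-1/k$ and $v/v'\to0$. We therefore introduce the constants
\be
\nu_\infty=2\left(1-\frac1k\right)\max(s,0)\,,\qquad b=2+s-\nu_\infty>0\,.
\ee
Given a small $\delta>0$, we can choose $z_1$ and $\phi_1$, \emph{both independent of $\kappa$}, so that in the window $z\ge z_1$, $0<\phi\le\phi_1$ we have $\hat G>0$, $v'>0$ and
\be
\ell<\delta\,,\qquad|\nu-\nu_\infty|<\delta\,,\qquad\left|\frac{z\hat G''}{\hat G'}-s+1\right|<\delta\,,\qquad \frac18-\hat U<\delta\,. \label{eq:window}
\ee
In the window $|B-b|<3\delta$. For small $\delta$, then, $D$ increases with $z$, while $\ell$ and $\epsilon=\ell/(2D)$ decrease.

It remains to show that the last $N_e$ e-folds lie inside the window. At its lower edge, $v=\hat G(z_1)/\kappa\to0$, so that $D\to0$ and $\epsilon\to\infty$ by \eqref{eq:D}. For the upper edge there are two cases. If $\hat G$ is unbounded, the edge is at $\phi=\phi_1$, where $z$ diverges with $\kappa$. If $\hat G$ is bounded, for large $\kappa$ the window extends to $z=\infty$, which corresponds to a positive value of $\phi$. In both cases \eqref{eq:D} gives $D\to\infty$ and $\epsilon\to0$. Hence, for large $\kappa$, the window contains exactly one point with $\epsilon=1$, and there $D=\ell/2<\delta/2$. Since $dD/dN_e<b+3\delta$, it also contains arbitrarily many e-folds above that point. Integrating the second of eqs.~\eqref{eq:master} we get
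\be
|D-bN_e|<\delta\left(3N_e+\tfrac12\right).
\ee
As $\delta$ is arbitrary, at fixed $N_e$ we have $D\to bN_e$, $\nu\to\nu_\infty$, $\ell\to0$ and $\hat U\to1/8$. In particular $r=8\ell/D\to0$, so that keeping $A_s$ fixed sends $\alpha\to\infty$. We have thus proven that, \emph{for any $F$ in the class \eqref{eq:class} and any potential \eqref{eq:V}, the slow-roll predictions at strong coupling are}
\be
n_s=1-\frac{p}{N_e}\,,\qquad r\simeq\frac{1}{12\pi^2A_s\alpha}\,,\qquad
p=\frac{4-\nu_\infty}{b}=
\begin{cases}
\dfrac{4}{2+s}\,, & -2<s\le0\,,\\[3mm]
\dfrac{4k-2(k-1)s}{2k-(k-2)s}\,, & 0<s<2\,.
\end{cases} \label{eq:main}
\ee

For $s=1$ we get $p=2(k+1)/(k+2)$. This is the value found in \cite{DR,ACT} for exact monomials, i.e. that of the polynomial $\alpha$-attractors \cite{KL}. Eq.~\eqref{eq:main} shows that the whole function $V(\phi)$ enters at most through the integer $k$. Since $p$ is strictly increasing in $\nu_\infty$, \emph{the spectral index is completely independent of the potential if and only if $s\le0$}. The shape of $v$ only determines how large $\kappa$ must be to approach the limit.

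Predictions of the form $1-p/N_e$ are familiar \cite{Mukhanov,Roest,KL2}. The mechanism is similar to that of pole inflation \cite{Galante,Terada}, where inflation also probes only a small piece of the original potential. Here, however, the kinetic term is canonical, and the exponent $s$ takes the role of the order of the pole.

Slow-roll fails near the end of inflation, since in the limit $\eta=-p/(2N_e)$. One might worry that this brings back a dependence on $V$. We prove in \ref{app:exact} that it does not: for the two classes of models below, the exact background evolution has a strong coupling limit that depends only on $p$. The two classes differ in the behaviour of $F$ at small curvature.

\subsection{The standard case: $F\simeq R_X$ at small curvature} \label{sec:standard}

In this case General Relativity is recovered at low energy, with $U\simeq V$. We take $V\geq0$ and neglect the cosmological constant, so that $\phi=0$ is the minimum and $k$ is even. Every value of $s$ is realized by
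\be
F(\zeta)=\alpha\zeta^2+\frac{\gamma}{s}\left[\left(1+\frac\zeta\gamma\right)^s-1\right], \label{eq:F:standard}
\ee
with $\alpha\gamma>0$ fixed. For $s=1$ this is the quadratic model, while for $s=0$ the second term is understood as $\gamma\ln(1+\zeta/\gamma)$. Setting $x=\zeta/\gamma$, we have $G(0)=0$ and
\be
F'=2\alpha\zeta+(1+x)^{s-1}\,,\qquad 4G'=(1+x)^{s-2}\left[1+(2-s)x\right],
\ee
so all our assumptions hold.

For $s\le0$, eq.~\eqref{eq:main} gives
\be
n_s=1-\frac{4}{(2+s)N_e}\qquad\text{for every potential \eqref{eq:V}}\,. \label{eq:ns:universal}
\ee
We label these models \emph{universal fractional attractors}. When $s<0$ the field is confined to $V<G(\infty)=\gamma/(2|s|)$. Inflation takes place close to this boundary, where $U$ has a flat hilltop and any $V$ is approximately linear. When $s=0$ there is no boundary and $n_s=1-2/N_e$. In this case the limit is approached only logarithmically, because $\nu\propto1/\ln z$.

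For $s>0$ the result depends on $k$. However, any inflaton with a non-zero mass at the minimum has $k=2$, whatever its self-interactions. Therefore
\be
n_s=1-\frac{4-s}{2N_e}\qquad\text{for every massive inflaton}\,. \label{eq:ns:massive}
\ee
In particular, the generic prediction of the quadratic model is $n_s=1-3/(2N_e)$. This value was obtained for natural inflation in \cite{Natural}, by expanding around the minimum after observing numerically that the relevant field values approach it.

Some examples are collected in Table~\ref{tab:ns}. Current data give $n_s=0.9682\pm0.0032$ from the CMB alone and $n_s=0.9728\pm0.0029$ when DESI is included \cite{Balkenhol}. At $N_e=60$, the $s=0$ attractor lies within $1\sigma$ of the first value, while eq.~\eqref{eq:ns:massive} with $1/2\le s\le1$ lies within $1\sigma$ of the second.

\begin{table}[t]
\centering
\begin{tabular}{clccc}
\toprule
$s$ & potential & $p$ & $n_s$ ($N_e=50$) & $n_s$ ($N_e=60$)\\
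\midrule
$-1/2$ & any $k$ & $8/3$ & 0.947 & 0.956\\
$0$ & any $k$ & $2$ & 0.960 & 0.967\\
$1/2$ & massive minimum & $7/4$ & 0.965 & 0.971\\
$1$ & massive minimum & $3/2$ & 0.970 & 0.975\\
$1/2$ & simple zero & $8/5$ & 0.968 & 0.973\\
$1$ & simple zero & $4/3$ & 0.973 & 0.978\\
\bottomrule
\end{tabular}
\caption{Strong coupling predictions from eq.~\eqref{eq:main}. The last two rows refer to the models of Section~\ref{sec:log}.}
\label{tab:ns}
\end{table}

\subsection{The alternative case: $F\sim\ln R_X$ at small curvature} \label{sec:log}

We now allow $V$ to be negative. The tailed attractors of \cite{DR}, as well as the higher than quadratic models of \cite{DRT2,Quint}, turn a negative $V$ into a positive $U$ by working on a branch with $G'<0$. It was suggested in \cite{DR} that going beyond the quadratic order could remove the tuning needed to connect inflation with dark energy. Eq.~\eqref{eq:Legendre} puts a general limit on this idea.

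On any branch with $G'<0$, the function $W(V)$ is concave and lies below its tangent at the horizon exit value $\phi_N$:
\be
W(V)\le W_N+\frac{16}{\zeta_N^2}\,(V_N-V)\,.
\ee
We multiply by $U(\phi_N)$ and use $\sqrt{r/8}=\sqrt{2\epsilon}=16U|V'|/\zeta^2$ at $\phi_N$. We obtain, \emph{for any $V$ and any $F$ with $G'<0$},
\be
\frac{U(\phi_N)}{U(\phi)}\le1+\sqrt{\frac r8}\;\frac{V(\phi_N)-V(\phi)}{|V'(\phi_N)|}\,. \label{eq:bound}
\ee
Since $U(\phi_N)=\frac32\pi^2A_sr$, reaching the observed vacuum energy $U_\text{CC}\simeq7\times10^{-121}$ requires
\be
\frac{V(\phi_N)-V(\phi)}{|V'(\phi_N)|}\gtrsim10^{113}\sqrt r\,.
\ee
Therefore no such $F$ can generate the hierarchy. It must already be present in $V$, through either a huge field range or a very fast growth, like the exponential one chosen in \cite{Quint}.

To evade \eqref{eq:bound} we need $G'>0$. Arbitrary negative potentials are still allowed if $G\to-\infty$ for $\zeta\to0$, which suggests
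\be
F(\zeta)=\alpha\zeta^2+\beta\zeta^s+\frac\gamma2\left(1+\ln\frac{2\alpha\zeta^2}{\gamma}\right), \label{eq:F:log}
\ee
with $0<s<2$ and fixed $\alpha\gamma>0$, $\alpha^{1-s}\beta\ge0$. A $\ln R$ term was considered in Palatini gravity, as a source of late acceleration, in \cite{Meng}. From \eqref{eq:GU} we get
\be
G=\frac{2-s}{4}\beta\zeta^s+\frac\gamma4\ln\frac{2\alpha\zeta^2}{\gamma}\,,\qquad
\frac1U=8\alpha+4s\beta\zeta^{s-2}+\frac{4\gamma}{\zeta^2}\,.
\ee
We have $F'>0$, and $G'>0$ with $G$ ranging over all real values. Hence the theory is regular for any $V$, even though $F''$ changes sign. Moreover, $G=V$ implies $2\alpha\zeta^2\le\gamma e^{4V/\gamma}$, so that
\be
0<U\le\frac{1}{8\alpha\left(1+e^{-4V/\gamma}\right)}\,. \label{eq:U:log}
\ee
The upper bound is an equality for $\beta=0$, and is approached as $V\to-\infty$ for any $\beta$. We label these models \emph{logarithmic fractional attractors}.

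The minimum of $V$ no longer needs to be adjusted to zero, and a generic potential taking both signs has simple zeros. The function \eqref{eq:F:log} belongs to the class \eqref{eq:class}, with $s$ replaced by $0$ if $\beta=0$. Setting $k=1$ in \eqref{eq:main} gives
\be
n_s=1-\frac{4}{(2+s)N_e}\qquad\text{for every potential with a simple zero}\,.
\ee
This extends eq.~\eqref{eq:ns:universal} to $0<s<2$, covering the range $1-2/N_e<n_s<1-1/N_e$. At the same time, eq.~\eqref{eq:U:log} maps a negative minimum of $V$ into an exponentially small positive vacuum energy.

Matching $U_\text{CC}$ requires a large but finite coupling, so we should check that this is compatible with the attractor regime. For illustration we take
\be
\beta=0\,,\qquad V(\phi)=V_0\left(\phi^2-1\right),\qquad V_0=60\gamma\,,
\ee
leaving the zero at $\phi=1$. Then $\zeta G''/G'=-1$ and eqs.~\eqref{eq:defs} become
\be
\ell=\frac{2}{1+e^{240(\phi^2-1)}}\,,\qquad\Delta=\frac{1}{240\,\phi}\,,\qquad\nu=\frac{1}{120\,\phi^2}\,.
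\ee
Slow-roll ends when $\ell=\sqrt2\,\Delta$, which happens at $\phi>1$. Before that, $\ell+\nu<0.015$, and eqs.~\eqref{eq:master} give $D=2N_e$ and $1-n_s=2/N_e$ to better than $1\%$. For $N_e=60$, the relation $\ell=\Delta^2/D$ gives $\phi_N\simeq1.03$, and then
\be
n_s\simeq0.967\,,\qquad r=\frac{8\Delta^2}{D^2}\simeq9\times10^{-9}\,,\qquad\alpha\simeq4\times10^{14}\,,\qquad U(0)\simeq\frac{e^{-240}}{8\alpha}\simeq2\times10^{-120}\,.
\ee
The observed $U_\text{CC}$ corresponds to $V_0\simeq60.2\,\gamma$. Thus a percent level choice of one ratio gives the right order of magnitude, in place of the $10^{-110}$ tuning of \cite{DR}.

We do not claim that this solves the cosmological constant problem. As in \cite{DR}, our action contains only gravity and the inflaton. Matter added in the Einstein frame leaves $U$ unchanged at the classical level. Matter minimally coupled in the Jordan frame would instead enter eq.~\eqref{eq:trace}, which is known to be dangerous when $F$ is singular at small curvature \cite{Flanagan}. Radiative corrections, reheating and the late time evolution of $\phi$ are not studied here.

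%-------------------------------------------------------------------------------
\section{Conclusions}

We determined all the Palatini $F(R,X)$ theories without higher-order kinetic terms in the Einstein frame. They depend on two free functions, and regularity for all inflaton gradients selects $F(R+X)$. In the latter theories, the inverse of the Einstein frame potential is a Legendre transform of $8F/R_X^2$. For the asymptotically quadratic $F$'s in \eqref{eq:class}, we proved that $n_s$ at strong coupling depends only on the exponent $s$ of the correction to $R_X^2$ and on the order of the zero of the potential. For $s\le0$ it does not depend on the potential at all. For $s>0$ it takes a single value for all massive inflatons, and a single value for all potentials with a simple zero. The canonical fractional attractors are the case $s=1$. Finally, we showed that no theory with $G'<0$ can generate the hierarchy between inflation and dark energy, while a logarithmic term generates it from a ratio of about $60$. Whether the logarithmic models admit a viable post-inflationary history remains an open question.

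\appendix

%-------------------------------------------------------------------------------
\section{Jordan vs. Einstein frame} \label{app:frame}

In this appendix we derive eqs.~\eqref{eq:action:E} and \eqref{eq:map} directly from the field equations. The variation of \eqref{eq:action} with respect to $\Gamma$ gives $\nabla^\Gamma_\rho(\sqrt{-g^J}\,\Omega\,g_J^{\mu\nu})=0$, so $\Gamma$ is the Levi-Civita connection of $g^E$. The other two equations are
\begin{align}
\Omega R_{\mu\nu}-F_X\,\partial_\mu\phi\,\partial_\nu\phi&=\tfrac12(F-2V)\,g^J_{\mu\nu}\,, \label{eq:eom:g}\\
\partial_\mu\big(\sqrt{-g^J}\,F_X\,g_J^{\mu\nu}\partial_\nu\phi\big)&=\sqrt{-g^J}\,V'\,, \label{eq:eom:phi}
\end{align}
and the trace of \eqref{eq:eom:g} is \eqref{eq:trace}. Regarding $R$, $X$ and $\Omega$ as functions of $(V,X_E)$, we define $P$ by
\be
2\Omega^2P=F-\Omega R-2V\,. \label{eq:P}
\ee
Differentiating, and using $dF=\Omega\,dR+F_X\,dX$ and $X=\Omega X_E$, we obtain
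\be
2\Omega^2dP=\Omega F_X\,dX_E-2\,dV+\left(F_XX_E-R-4\Omega P\right)d\Omega\,.
\ee
The last bracket vanishes by \eqref{eq:trace} and \eqref{eq:P}. Therefore
\be
P_V=-\frac1{\Omega^2}\,,\qquad P_{X_E}=\frac{F_X}{2\Omega}\,,\qquad R=\Omega\left(2X_EP_{X_E}-4P\right),
\ee
which together with \eqref{eq:P} give \eqref{eq:map}. Eqs.~\eqref{eq:eom:g} and \eqref{eq:eom:phi} become
\be
R^E_{\mu\nu}=2P_{X_E}\partial_\mu\phi\,\partial_\nu\phi+\left(X_EP_{X_E}-P\right)g^E_{\mu\nu}\,,\qquad
\nabla_E^\mu\left(2P_{X_E}\partial_\mu\phi\right)+P_VV'=0\,, \label{eq:eom:E}
\ee
which are the field equations of \eqref{eq:action:E}. Conversely, given a solution of \eqref{eq:eom:E} in the domain of the theory, we set $g^J=g^E/\Omega$ and take $\Gamma$ to be the Levi-Civita connection of $g^E$. The trace of the first equation shows that $g_J^{\mu\nu}R_{\mu\nu}$ equals the $R$ in \eqref{eq:map}, so \eqref{eq:eom:g} and \eqref{eq:eom:phi} are recovered.

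Finally, suppose that a function $P$ with $P_V<0$ is given, and define $\Omega$, $R$, $X$ and $F$ by \eqref{eq:map}. Then \eqref{eq:P} holds identically, and its differential gives $dF=\Omega\,dR+2\Omega P_{X_E}dX$. Wherever $(R,X)$ are good coordinates, this means $F_R=\Omega$ and $F_X=2\Omega P_{X_E}$, and substitution gives $G=V$. Hence the Einstein frame Lagrangian of this $F$ is the given $P$.

%-------------------------------------------------------------------------------
\section{Beyond slow-roll} \label{app:exact}

In this appendix we show that the exact background evolution is also universal at strong coupling. We assume that either $\hat G>0$ for all $z$ or $k$ is odd, which covers Sections~\ref{sec:standard} and \ref{sec:log}. Then any fixed value of $z$ is attained at a value of $\phi$ that tends to zero as $\kappa\to\infty$.

Let $n=\ln a$, with $a$ the scale factor of a flat Universe in the Einstein frame, and let $u=-d\phi/dn$. The exact equation of motion is
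\be
\frac{du}{dn}=\left(3-\frac{u^2}{2}\right)\left(\sqrt{2\epsilon}-u\right), \label{eq:exact}
\ee
and inflation lasts as long as $\epsilon_H=u^2/2<1$. We introduce $w=u/\sqrt{2\epsilon}$, the ratio of the velocity to its slow-roll value. Eqs.~\eqref{eq:defs} and \eqref{eq:D} give $d\ln z/dn=-w/D$ and $d\ln\epsilon/d\ln z=2\ell+\nu-4$. Hence \eqref{eq:exact} is equivalent to
\be
\frac{dD}{dn}=-Bw\,,\qquad
\frac{dw}{dn}=\left(3-\frac{\ell w^2}{2D}\right)(1-w)-\frac{(4-\nu-2\ell)\,w^2}{2D}\,.
\ee
As shown in Section~\ref{sec:attractors}, any compact range of $D>0$ lies inside the window \eqref{eq:window} for large $\kappa$, however small $\delta$ is. With $y=D/b$, the system therefore converges, uniformly on compact sets, to
\be
\frac{dy}{dn}=-w\,,\qquad\frac{dw}{dn}=3(1-w)-\frac{p\,w^2}{2y}\,, \label{eq:limit}
\ee
which depends on $F$ and $V$ only through $p$.

We fix initial data $y_0,w_0>0$ and a small $d>0$. As long as $y\ge d/b$, the solution of \eqref{eq:limit} has $w$ bounded above and below by positive constants. It therefore reaches $D=d$ after a finite number $n_d$ of e-folds. By continuous dependence of solutions on the equations, the exact solution converges to it up to that point, while $\epsilon_H=\ell w^2/(2D)\to0$.

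It remains to show that the rest of inflation is short. We restart the count of $n$ at the point $z_d$ where $D=d$, and set $L=\ln[\hat U(z_d)/\hat U(z)]$, so that $dL/dn=u\sqrt{2\epsilon}$. While inflation lasts, \eqref{eq:exact} implies $u>0$ and $du/dn\ge2\sqrt{2\epsilon}-3u$. Thus $d(e^{6n}u^2)/dn\ge4\,dL/dn$, and integrating twice we get
\be
u^2\ge4e^{-6n}L\,,\qquad\frac{1-e^{-3n}}{3}\le\int_{\phi(z)}^{\phi(z_d)}\frac{d\phi}{2\sqrt L}\,. \label{eq:estimate}
\ee
We now fix a window in which $B\geq b/2$ and $d\ln\ell/d\ln z>-5$. This is possible because the latter slope tends to $s-2>-4$. In this window, with $x=\ln(z_d/z)$,
\be
D\le d\,e^{-bx/2}\,,\qquad L\ge e^{-5}\,\ell(z)\min(1,x)\,,\qquad|d\phi|=\sqrt{\ell D}\,dx\,.
\ee
Hence the range $z_1\le z\le z_d$ contributes at most $C\sqrt d$ to the integral in \eqref{eq:estimate}, where
\be
C=\frac{e^{5/2}}{2}\int_0^\infty\frac{e^{-bx/4}\,dx}{\sqrt{\min(1,x)}}<\infty\,.
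\ee
Next we fix $z_0<z_1$ such that $\hat U(z_0)<\hat U(z_1)/e$. As $\kappa\to\infty$ we have $z_d\to\infty$, so $L$ is bounded away from zero for $z_0\le z\le z_1$, while the corresponding range of $\phi$ shrinks to zero. The contribution of this range to the integral therefore vanishes.

For small $d$ it follows that $n\le2C\sqrt d+o(1)$, as long as inflation lasts and $z\ge z_0$. The field cannot reach $z_0$ while inflating, because there $L>1$ and \eqref{eq:estimate} would give $u^2>2$. The total number of e-folds thus lies between $n_d-o(1)$ and $n_d+2C\sqrt d+o(1)$. Taking first $\kappa\to\infty$ and then $d\to0$, we conclude that it converges to the finite time at which the solution of \eqref{eq:limit} reaches $y=0$.

Therefore, at any fixed number of e-folds before the true end of inflation, $\epsilon_H\to0$ and $d\ln\epsilon_H/dn\to6(1-w)/w$, with $w$ given by \eqref{eq:limit}. These are the background functions that determine the evolution equation of the curvature perturbation, and their limits are the same for all the models with the same $p$.

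\end{document}
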